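\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\id}{{\rm id}}
\newcommand{\End}{{\rm End}}
\newcommand{\eps}{\varepsilon}

\title{Stokes matrices and reflection equations: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Xu's theorem that the Stokes matrices of the irregular Knizhnik--Zamolodchikov equation and of its cyclotomic version solve the Yang--Baxter and twisted reflection equations. Both identities come from going around a large real parallelogram, and the only estimate is one integration by parts. The reflection equation as originally printed needs two corrections of convention: a relabelling of tensor legs, and a factor $2$ in the normalization of the $K$-matrix. We prove it in the corrected form, and show by examples that both corrections are necessary.
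\end{abstract}

\section{Introduction}

Near an irregular singular point, a linear differential equation has a distinguished solution in each of several sectors, and its Stokes matrices compare these solutions. For the Knizhnik--Zamolodchikov (KZ) equation with a double pole at infinity \cite{FMTV}, the Stokes matrices are $R$-matrices. This was shown by Xu \cite{XuYB} for the vector representation of ${\rm gl}_n$, and by Toledano Laredo and Xu \cite{TLXu}, building on \cite{TL}, in the formal setting.

The reflection equation of Cherednik \cite{Che} and Sklyanin \cite{Skl} is the counterpart of the Yang--Baxter equation in the presence of a boundary. Its solutions, the $K$-matrices, arise algebraically from quantum symmetric pairs \cite{BK}, and analytically from the monodromy of cyclotomic KZ equations \cite{En,CNTY}. In \cite{Xu}, Xu added an irregular term to the cyclotomic KZ equation and obtained a $K$-matrix as a Stokes matrix.

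In this paper we prove the main theorem of \cite{Xu} by elementary means. The argument uses no formal solutions, resummation or isomonodromy, and it treats the two equations at once.

\subsection{The Yang--Baxter and reflection equations}\label{statement}

Let $\g={\rm gl}_n$ with the trace form, let $\tau(x)=-x^T$, and let $\kk={\rm so}_n$ be the fixed subalgebra. (A real multiple of the form is absorbed by rescaling $\kappa$ and $u$ below.) Let $\h$ be the diagonal matrices, and for a root $\alpha$ let $e_\alpha$ be the corresponding matrix unit, so that $\tau(e_\alpha)=-e_{-\alpha}$. Put
\[
[\Omega]=\sum_a E_{aa}\otimes E_{aa},\qquad C_0=\frac12\sum_\alpha e_\alpha e_{-\alpha},
\]
where $\alpha$ runs over all roots. The Casimir tensor $\Omega$ of $\g$, its twist $\Omega_\tau=(\tau\otimes\id)\Omega$, and the Casimir tensor and Casimir element of $\kk$ are
\begin{equation}\label{casimirs}
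\begin{aligned}
\Omega&=[\Omega]+\sum_\alpha e_\alpha\otimes e_{-\alpha},&\qquad
\Omega_\tau&=-[\Omega]-\sum_\alpha e_\alpha\otimes e_\alpha,\\
2\Omega_\kk&=\Omega+\Omega_\tau=\sum_\alpha(e_{-\alpha}-e_\alpha)\otimes e_\alpha,&
C_\kk&=C_0-\frac12\sum_\alpha e_\alpha^2 .
\end{aligned}
\end{equation}

Fix any finite dimensional $U(\g)\rtimes\mathbb Z/2\mathbb Z$-module $V$, with the generator of $\mathbb Z/2\mathbb Z$ acting as $\tau$, and any finite dimensional $U(\kk)$-module $W$. Superscripts indicate tensor factors, with $W$ numbered $0$. For a nonzero purely imaginary $\kappa$ and a real regular $u\in\h$, consider
\begin{align}
\kappa\frac{dY}{dz}&=\Big(u^{(2)}+\frac{\Omega}{z}\Big)Y &&\text{on } V\otimes V,\label{eqS}\\
\kappa\frac{dY}{dz}&=\Big(u^{(1)}+\frac{2\Omega_\kk+C_\kk^{(1)}}{z}\Big)Y &&\text{on } W\otimes V.\label{eqK}
\end{align}

Both equations have the form $Y'=(U+A/z)Y$. The component $D$ of $A$ that commutes with $U$ is $[\Omega]/\kappa$ for \eqref{eqS} and $C_0^{(1)}/\kappa$ for \eqref{eqK}. As in \cite{Xu}, take $-3\pi/2<\arg z<\pi/2$, and let $Y_\pm=H_\pm(z)e^{zU}z^D$ be the canonical solutions in the right and left half planes. All we need to know about them is that $H_\pm(z)\to1$ as $z\to\pm\infty$ along the real axis. The \emph{Stokes matrix} $\mathcal S$ is defined by
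\begin{equation}\label{defS}
Y_-=Y_+\,e^{-\pi\ii D}\,\mathcal S,
\end{equation}
where $Y_+$ is continued through the upper half plane.

We write $S=S(u)$ and $K(u)$ for the Stokes matrices of \eqref{eqS} and \eqref{eqK}, and put $S_\tau=(\tau\otimes\id)S$. Let $K$ be the Stokes matrix of the same equation \eqref{eqK} when its canonical solutions are normalized with $(2z)^D$ in place of $z^D$. Rescaling $z$ shows that
\begin{equation}\label{defK}
K=2^{-C_0^{(1)}/\kappa}\,K(u)\,2^{C_0^{(1)}/\kappa}=K(u/2).
\end{equation}

\begin{thm}\label{mainthm}
For all $V$, $W$, $\kappa$ and $u$ as above,
\begin{align}
S^{12}S^{13}S^{23}&=S^{23}S^{13}S^{12}&&\text{in }\End(V^{\otimes3}),\label{YB}\\
K^{01}S_\tau^{21}K^{02}S^{12}&=S^{12}K^{02}S_\tau^{12}K^{01}&&\text{in }\End(W\otimes V^{\otimes2}).\label{RE}
\end{align}
Moreover $S_\tau^{21}=S_\tau^{12}$, or equivalently $(\tau\otimes\tau)S=S^{21}$.
\end{thm}

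\subsection{Comparison with the original statement}\label{comparison}

The hypotheses of Theorem \ref{mainthm} and the identity \eqref{YB} are those of \cite[Theorem 1.1]{Xu}. The identity \eqref{RE} differs from the one printed there in two respects. The printed identity is false as it stands, and Appendix \ref{app} shows that neither change can be omitted.

\emph{Tensor legs.} In \cite{Xu} the two untwisted factors of \eqref{RE} are written $S^{21}$. The equation is derived there from the type $B$ braid relation $\sigma b\sigma b=b\sigma b\sigma$, where $\sigma=\tau^{(1)}K^{01}$ and $b$ is $S^{12}$ followed by the flip. Since $(\tau\otimes\tau)S$ equals $S^{21}$ rather than $S$, this braid relation is exactly \eqref{RE}. The printed labels are recovered by numbering the legs of both $S$ and $S_\tau$ in the opposite order.

\emph{Normalization.} In \cite{Xu} the matrix $K(u)$ appears in place of $K$. The two agree when $C_0$ is a scalar on $V$, for instance for $V=\IC^n\oplus(\IC^n)^*$. In general a factor $2$ is needed because $z_1+z_2=2z_1$ on the line $z_1=z_2$; see Remark \ref{factor2}.

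\subsection{The method and earlier work}

The proof in \cite{Xu}, which follows \cite{XuYB}, works with the KZ system in several variables. It constructs a formal solution along each ray, resums it, and shows by an isomonodromy argument that the sums solve the whole system. It then matches these solutions in asymptotic zones to compute a braid group representation. We know of no other proof for the reflection equation. Relations of Yang--Baxter type between Stokes matrices have since been proved in further settings \cite{XuRep,LWX}, and have been interpreted through difference equations and Yangians \cite{TX}.

We keep the flat connections of \cite{FMTV,Xu}, and the principle of \cite{Che,XuYB,Xu} that each wall contributes one factor. But we construct no canonical solution in several variables. We move along two paths with the same ends, which together bound a large real parallelogram. Away from the walls the holonomy is diagonal up to a small error, and across a wall it tends to a Stokes matrix.

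The idea of pushing a path far out, so that the holonomy of a flat connection factors into local scattering matrices, comes from the work of Sinitsyn, Yuzbashyan, Chernyak, Patra and Sun \cite{SYCPS} on Landau--Zener models. Our logarithmic phases are those of Coulomb scattering \cite{Dol}, and the substitution in Lemma \ref{estimate} is a standard step of asymptotic integration \cite{HL}. The point of this paper is that this one step suffices for the whole theorem.

\section{Holonomy around a large parallelogram}

Section \ref{sec:estimate} proves the estimate and writes a Stokes matrix as a limit of holonomies. Sections \ref{sec:plane} and \ref{sec:factor} prove a general identity for flat connections in the plane. Section \ref{sec:proof} obtains Theorem \ref{mainthm} from two cases of it. We use the operator norm, and call a matrix \emph{imaginary diagonal} if it is diagonal with purely imaginary entries.

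\subsection{Stokes matrices as limits of holonomies}\label{sec:estimate}

\begin{lem}\label{estimate}
Let $U,D_1,\dots,D_m$ be imaginary diagonal, let $A_j=D_j+[U,B_j]$, and put $\beta=\sum_j\|B_j\|$. Let $a_1,\dots,a_m\in\IR$, and let $[t_0,t_1]$ be a real interval at distance at least $\rho>2\beta$ from all the $a_j$. If $F$ is a fundamental solution of
\[
F'=\Big(U+\sum_j\frac{A_j}{t-a_j}\Big)F,\qquad\text{and}\qquad \phi(t)=e^{tU}\prod_j|t-a_j|^{D_j},
\]
then
\[
\big\|\phi(t_1)^{-1}F(t_1)F(t_0)^{-1}\phi(t_0)-1\big\|\le c\beta/\rho,
\]
where $c$ depends only on an upper bound for $\sum_j(\|A_j\|+\|D_j\|)$.
\end{lem}

\begin{proof}
Put
\[
\mathcal A=\sum_j\frac{A_j}{t-a_j},\qquad \mathcal D=\sum_j\frac{D_j}{t-a_j},\qquad N=\sum_j\frac{B_j}{t-a_j}.
\]
Then $\phi$ is unitary, $\phi'=(U+\mathcal D)\phi$, $\|N\|\le\beta/\rho<1/2$, and $[U,N]=\mathcal A-\mathcal D$. By the last identity, the terms of first order cancel in the derivative of $G=\phi^{-1}(1+N)F$:
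\[
G'=MG,\qquad M=\phi^{-1}(N'+N\mathcal A-\mathcal DN)(1+N)^{-1}\phi .
\]
Thus $\|M\|=O(\beta/\delta^2)$, where $\delta(t)=\min_j|t-a_j|\ge\rho+\min(t-t_0,t_1-t)$. Since $\int_{t_0}^{t_1}\delta^{-2}dt\le2/\rho$, Gronwall's inequality gives $G(t_1)G(t_0)^{-1}=1+O(\beta/\rho)$. Finally $G=(1+\phi^{-1}N\phi)\,\phi^{-1}F$, and the first factor is $1+O(\beta/\rho)$.
\end{proof}

Consider the case of one pole, $Y'=(U+A/z)Y$ with $A=D+[U,B]$ and $\phi(t)=e^{tU}|t|^D$. The lemma shows that $\phi^{-1}Y$ has invertible limits at $\pm\infty$ for every fundamental solution $Y$. Hence solutions $Y_\pm$ with the behaviour described in Section \ref{statement} exist and are determined by it.

Let $Y$ be a fundamental solution on the closed upper half plane minus $0$. The matrix
\[
R(\rho)=\phi(\rho)^{-1}\,Y(\rho)Y(-\rho)^{-1}\,\phi(-\rho)
\]
does not depend on the choice of $Y$. Take $Y=Y_+$. As $\rho\to\infty$ we have $\phi(\rho)^{-1}Y_+(\rho)\to1$ and $\phi(-\rho)^{-1}Y_-(-\rho)\to e^{-\pi\ii D}$, so \eqref{defS} gives
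\begin{equation}\label{limit}
R:=\lim_{\rho\to\infty}R(\rho)=e^{-\pi\ii D}\,\mathcal S\,e^{\pi\ii D}.
\end{equation}
We note two properties. A matrix that commutes with $U$, $A$ and $D$ commutes with $R(\rho)$. And adding to $U$ an imaginary diagonal matrix $U'$ that commutes with $A$ does not change $R(\rho)$, since both $Y$ and $\phi$ are multiplied on the left by $e^{zU'}$.

\subsection{A flat connection in the plane}\label{sec:plane}

Let $\ell_1,\dots,\ell_m$ be pairwise non-proportional linear forms on $\IR^2$ such that the cone $\mathcal C=\{x:\ell_j(x)>0\text{ for all }j\}$ is nonempty. They lie in a half plane of $(\IR^2)^*$, and we number them in angular order. Their kernels are called \emph{walls}. Let $\Lambda$ be a linear map from $\IR^2$ to matrices, let $A_j,D_j$ be matrices, and assume the following.
\begin{itemize}
\item[(a)] All $\Lambda(x)$ and $D_j$ are imaginary diagonal, and there are matrices $B_j$ such that $[\Lambda(x),B_j]=\ell_j(x)(A_j-D_j)$ for all $x$.
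\item[(b)] The sum $\sum_kA_k$ commutes with each $A_j$.
\item[(c)] If $x\ne0$ and $\ell_j(x)=0$, then $\sum_{k\ne j}\log|\ell_k(x)|\,D_k$ commutes with $A_j$.
\end{itemize}
If $\ell_j(v)=1$, then $A_j=D_j+[\Lambda(v),B_j]$ by (a). If $\ell_j(x)=0$, then $\Lambda(x)$ commutes with $B_j$, and therefore
\begin{equation}\label{onwall}
[\Lambda(x),A_j]=0\qquad\text{for }\ell_j(x)=0 .
\end{equation}
So the matrices $R_j(\rho)$, $R_j$ and $\mathcal S_j$ attached in Section \ref{sec:estimate} to the equation
\begin{equation}\label{walleq}
Y'=\Big(\Lambda(v)+\frac{A_j}{z}\Big)Y,\qquad v\in\IR^2,\quad\ell_j(v)=1,
\end{equation}
do not depend on $v$. We call $\mathcal S_j$ the Stokes matrix of the $j$-th wall.

\begin{thm}\label{general}
Under the assumptions {\rm(a)--(c)}, we have $\mathcal S_1\mathcal S_2\cdots\mathcal S_m=\mathcal S_m\cdots\mathcal S_2\mathcal S_1$.
\end{thm}

To prove this, extend $\Lambda$ and the $\ell_j$ linearly to $\IC^2$, and consider the system
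\begin{equation}\label{system}
dF=\omega F,\qquad \omega=d\Lambda+\sum_jA_j\frac{d\ell_j}{\ell_j}.
\end{equation}
It is flat. Indeed $\omega$ is closed, and in dimension two it remains to check that $\omega_x(x)=\Lambda(x)+\sum_kA_k$ commutes with $\omega_x(v)$ for all $v$. By (b) and \eqref{onwall},
\[
[\omega_x(x),\omega_x(v)]=\sum_j\Big[\Lambda\Big(\frac{\ell_j(v)}{\ell_j(x)}\,x-v\Big),A_j\Big]=0 .
\]
The set
\[
\mathcal T=\{z\in\IC^2:\ {\rm Im}\,\ell_j(z)\ge0\text{ and }\ell_j(z)\ne0\text{ for all }j\}
\]
is star-shaped about any point of $\ii\,\mathcal C$. So \eqref{system} has a single-valued fundamental solution $F$ on $\mathcal T$. For real points $x,p,q$ off the walls, put
\[
\Phi(x)=e^{\Lambda(x)}\prod_j|\ell_j(x)|^{D_j},\qquad T(q,p)=\Phi(q)^{-1}F(q)F(p)^{-1}\Phi(p).
\]
The matrix $\Phi(x)$ is diagonal and unitary, and $T(r,q)T(q,p)=T(r,p)$.

\subsection{Factorization along a long segment}\label{sec:factor}

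\begin{pro}\label{factor}
Let $p,q\in\IR^2$ lie off the walls, with $q-p\in\mathcal C$. Suppose that the segment $[p,q]$ avoids $0$ and crosses the walls $j_1,\dots,j_r$, in this order. Then
\[
\lim_{L\to\infty}T(Lq,Lp)=R_{j_r}\cdots R_{j_1}.
\]
\end{pro}

\begin{proof}
Fix a large $\rho$. Around the point where $[Lp,Lq]$ crosses the wall $j$, mark the window $|\ell_j|\le\rho$. For large $L$ the windows are disjoint and lie inside the segment, and outside them $|\ell_k|\ge\rho$ for every $k$.

\emph{Outside the windows.} Along the line $Lp+t(q-p)$, the system \eqref{system} is an equation as in Lemma \ref{estimate}, with $U=\Lambda(q-p)$ and with $B_j/\ell_j(q-p)$ in place of $B_j$. Only the poles $a_j$ depend on $L$, and $\Phi$ equals $\phi$ up to a constant diagonal unitary factor. So each of the $r+1$ pieces outside the windows contributes $1+O(1/\rho)$, uniformly in $L$.

\emph{Inside a window.} The window has ends $Lx\pm\rho v$, where $x\ne0$, $\ell_j(x)=0$, $v\in\mathcal C$ and $\ell_j(v)=1$. For large $L$ they are joined in $\mathcal T$ by the half circle $Lx+zv$, $|z|=\rho$, ${\rm Im}\,z\ge0$. On it, \eqref{system} reads
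\[
\frac{dF}{dz}=\Big(\Lambda(v)+\frac{A_j}{z}+O(1/L)\Big)F .
\]
The half circle is fixed in the $z$-plane, so the holonomy along it is that of \eqref{walleq} up to $O(1/L)$. Also
\[
\Phi(Lx\pm\rho v)=e^{\pm\rho\Lambda(v)}\rho^{D_j}\,\Psi_L\,\big(1+O(1/L)\big),\qquad
\Psi_L=e^{\Lambda(Lx)}\prod_{k\ne j}|\ell_k(Lx)|^{D_k}.
\]
The diagonal unitary matrix $\Psi_L$ commutes with $A_j$, by \eqref{onwall} and (c), and hence with $R_j(\rho)$. So the window contributes
\[
\Psi_L^{-1}\big(R_j(\rho)+O(1/L)\big)\Psi_L=R_j(\rho)+O(1/L).
\]

By \eqref{limit}, the $R_j(\rho)$ stay bounded as $\rho\to\infty$. Multiplying the contributions, we obtain
\[
\limsup_{L\to\infty}\big\|T(Lq,Lp)-R_{j_r}(\rho)\cdots R_{j_1}(\rho)\big\|=O(1/\rho).
\]
Now let $\rho\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Choose linearly independent $v,w\in\mathcal C$ such that $q=v-w$ is off the walls, and put $p=v+w$. The paths $-p\to q\to p$ and $-p\to-q\to p$ bound a parallelogram centred at $0$ (Figure \ref{fig}). Their sides have directions $v$ and $w$, so every $\ell_j$ increases along them and each path crosses each wall once. The paths pass on opposite sides of $0$, so one meets the walls in the order $1,\dots,m$ and the other in the order $m,\dots,1$. Letting $L\to\infty$ in
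\[
T(Lp,Lq)\,T(Lq,-Lp)=T(Lp,-Lq)\,T(-Lq,-Lp)
\]
and using Proposition \ref{factor}, we get $R_1\cdots R_m=R_m\cdots R_1$.

Comparing (c) at $x$ and at $2x$ shows that $\sum_{k\ne j}D_k$ commutes with $A_j$, and hence with $R_j$. So, by \eqref{limit}, conjugation by the single matrix $\exp(\pi\ii\sum_kD_k)$ takes every $R_j$ to $\mathcal S_j$.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.65]
\draw[gray] (0,-3)--(0,3) node[above,black]{$K^{01}$};
\draw[gray] (-3,0)--(3,0) node[right,black]{$K^{02}$};
\draw[gray] (-2.5,-2.5)--(2.5,2.5) node[right,black]{$S^{12}$};
\draw[gray] (2.5,-2.5)--(-2.5,2.5) node[left,black]{$S_\tau^{12}$};
\draw[thick,->] (-1.2,-2.7)--(-1,0.3);
\draw[thick,->] (-1,0.3)--(1.2,2.7);
\draw[thick,->] (-1.2,-2.7)--(1,-0.3);
\draw[thick,->] (1,-0.3)--(1.2,2.7);
\node[below] at (-1.2,-2.7) {$-p$};
\node[above] at (1.2,2.7) {$p$};
\node[left] at (-1,0.4) {$q$};
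\node[right] at (1,-0.45) {$-q$};
\end{tikzpicture}
\caption{The two paths in the $(z_1,z_2)$-plane, in the case of the reflection equation.}\label{fig}
\end{figure}

\subsection{Proof of Theorem \ref{mainthm}}\label{sec:proof}

We may assume that the identity matrix $I\in\g$ acts on $V$ by zero. Indeed, $I$ contributes to \eqref{eqS} and \eqref{eqK} only multiples of $I^{(i)}$ and $I\otimes I/z$. These commute with all the coefficients and factor out of the canonical solutions. Removing them leaves $K$ unchanged, and multiplies $S$ and $S_\tau$ by $\exp(\pm\pi\ii\,I\otimes I/n\kappa)$. Such factors commute with all the matrices in the theorem and occur equally on both sides of each identity.

Now $V$ is a direct sum of irreducible ${\rm sl}_n$-modules, and we choose a weight basis in each summand. Put $Q=\frac12\sum_aE_{aa}^2$. Then $C_0+Q$ is half the Casimir element of $\g$, so it is a real scalar on each summand. Thus $u$, $[\Omega]$ and $C_0$ act by real diagonal matrices. The basis of $W$ is arbitrary.

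In both cases below we take $\Lambda=\kappa^{-1}\sum_iz_iu^{(i)}$, and $\kappa D_j$ is one of these real diagonal matrices. To verify (a), it is then enough to write $A_j-D_j$ as a sum of terms $X$ with $[\Lambda(x),X]=c_X\ell_j(x)X$ and $c_X\ne0$; one takes $B_j=\sum X/c_X$. The terms will be those of \eqref{casimirs}, and $c_X\neq0$ will hold because $\alpha(u)\ne0$.

\medskip
\noindent\emph{The Yang--Baxter equation.} We work on $V^{\otimes3}$, over the plane $z_1+z_2+z_3=0$. Take the forms $z_2-z_1$, $z_3-z_1$, $z_3-z_2$, in this order, and attach to $z_j-z_i$ the matrices $\kappa A=\Omega^{ij}$ and $\kappa D=[\Omega]^{ij}$.

The term $e_\alpha^{(i)}e_{-\alpha}^{(j)}$ has eigenvalue $(z_i-z_j)\alpha(u)$ under ${\rm ad}\,\kappa\Lambda$, which gives (a). Let $k$ be the third index. Since $\Omega$ is $\g$-invariant, $\Omega^{ij}$ commutes with $\Omega^{ik}+\Omega^{jk}$ and with $[\Omega]^{ik}+[\Omega]^{jk}$. The first fact gives (b). The second gives (c), because $|z_k-z_i|=|z_k-z_j|$ on the wall $z_i=z_j$.

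When $z_j-z_i=1$, the matrix $\kappa\Lambda$ differs from $u^{(j)}$ by $z_i(u^{(i)}+u^{(j)})+z_ku^{(k)}$, which commutes with $\Omega^{ij}$. So the Stokes matrix of this wall is $S^{ij}$, and Theorem \ref{general} gives \eqref{YB}.

\medskip
\noindent\emph{The reflection equation.} We work on $W\otimes V^{\otimes2}$, over the $(z_1,z_2)$-plane, with the following data. The system \eqref{system} is then the generalized cyclotomic KZ equation of \cite{Xu} in two variables.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccc}
j&1&2&3&4\\ \hline
\ell_j&2z_1&z_1+z_2&2z_2&z_2-z_1\\
\kappa A_j&2\Omega_\kk^{01}+C_\kk^{(1)}&\Omega_\tau^{12}&2\Omega_\kk^{02}+C_\kk^{(2)}&\Omega^{12}\\
\kappa D_j&C_0^{(1)}&-[\Omega]^{12}&C_0^{(2)}&[\Omega]^{12}\\
v&(\frac12,0)&(0,1)&(0,\frac12)&(0,1)\\
\mathcal S_j&K^{01}&S_\tau^{12}&K^{02}&S^{12}
\end{array}
\]
The last row is read off from \eqref{walleq} with the indicated $v$, using \eqref{defK}. For $j=2$ we may also take $v=(1,0)$, which gives $\mathcal S_2=S_\tau^{21}$ because $\Omega_\tau$ is symmetric. Hence $S_\tau^{21}=S_\tau^{12}$. It remains to check the three assumptions.

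(a) By \eqref{casimirs}, the terms of $\kappa(A_j-D_j)$ have the following eigenvalues under ${\rm ad}\,\kappa\Lambda$: $z_i\alpha(u)$ or $2z_i\alpha(u)$ when $\ell_j=2z_i$; $(z_1+z_2)\alpha(u)$ when $j=2$; and $(z_1-z_2)\alpha(u)$ when $j=4$.

(b) The sum $\kappa\sum_kA_k$ is the action of $C_\kk$ on $W\otimes V^{\otimes2}$ minus $C_\kk^{(0)}$. Each $A_j$ commutes with the diagonal action of $\kk$ and with $C_\kk^{(0)}$.

(c) On the wall $z_1=0$ the terms with $D_2$ and $D_4$ cancel. What remains is a multiple of $C_0^{(2)}$, which commutes with $A_1$. The wall $z_2=0$ is symmetric to this one. On the wall $z_1=\pm z_2$ the three other forms all have absolute value $|2z_1|$, so the sum in (c) is a multiple of
\[
C_0^{(1)}+C_0^{(2)}\mp[\Omega]=(C_0+Q)^{(1)}+(C_0+Q)^{(2)}-\frac12\sum_a\big(E_{aa}^{(1)}\pm E_{aa}^{(2)}\big)^2 .
\]
Here $C_0+Q$ is central, $E_{aa}^{(1)}+E_{aa}^{(2)}$ commutes with $\Omega$, and $E_{aa}^{(1)}-E_{aa}^{(2)}$ commutes with $\Omega_\tau$.

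Theorem \ref{general} now gives \eqref{RE}. \qed

\begin{rmk}\label{factor2}
With the forms $z_1,z_2$ in place of $2z_1,2z_2$, the sum in (c) on the wall $z_1=z_2$ would contain an extra multiple of $[\Omega]$, which need not commute with $\Omega$. This is the origin of \eqref{defK}. In \cite[Section 2.4]{Xu}, the factors with exponents $C_0^{(1)}+C_0^{(2)}$ and $[\Omega]$ are each treated as commuting with the two-point problem, whereas in general only their difference does.
\end{rmk}

\begin{rmk}
The proof applies equally to any complex semisimple Lie algebra with its Chevalley involution. One chooses root vectors with $(e_\alpha,e_{-\alpha})=1$ and $\tau(e_\alpha)=-e_{-\alpha}$, and replaces the $E_{aa}$ by an orthonormal basis of the real Cartan subalgebra.
\end{rmk}

\appendix
\section{The two corrections are necessary}\label{app}

This appendix is not used in the proof of Theorem \ref{mainthm}. Let $n=2$, let $e,f,h$ be the standard basis of ${\rm sl}_2$, and let $I$ act by zero. The involution $\tau$ acts on $\IC^2$ by $\ii(e-f)$, and hence on the symmetric powers of $\IC^2$. Let $W$ be one dimensional, with $e-f$ acting by $w\in\IC$. Take $\kappa=1/(\ii\eps)$ and $u=h/\eps$, with $\eps>0$.

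\begin{pro}
The following hold for all sufficiently small $\eps$.
\begin{enumerate}
\item If $V=\IC^2$ and $w\ne0$, then $K=K(u)$, and \eqref{RE} fails when $S^{12}$ is replaced by $S^{21}$. In particular, the identity printed in \cite{Xu} fails.
\item If $V={\rm Sym}^3\IC^2\oplus\IC^2$ and $w=0$, then \eqref{RE} fails when $K$ is replaced by $K(u)$.
\end{enumerate}
\end{pro}

\begin{proof}
We first expand the Stokes matrices. In each equation $U$ is independent of $\eps$, and $A=\ii\eps\sum_\mu X_\mu$ with $[U,X_\mu]=\ii\mu X_\mu$. Lemma \ref{estimate} gives $R=R(\rho)+O(\eps/\rho)$. For fixed $\rho$,
\[
R(\rho)=1+\ii\eps\sum_\mu X_\mu\int_{-\rho}^{\rho}e^{-\ii\mu z}\frac{dz}{z}+O(\eps^2),
\]
where the path passes above $0$. As $\rho\to\infty$, the integral tends to $-2\pi\ii$, $-\pi\ii$ or $0$ according as $\mu>0$, $\mu=0$ or $\mu<0$. Hence $\mathcal S=1+\pi\eps(X_0+2\sum_{\mu>0}X_\mu)+o(\eps)$. Up to $o(\eps)$, this gives
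\begin{gather*}
S=1+\pi\eps\,([\Omega]+2f\otimes e),\qquad S_\tau=1-\pi\eps\,([\Omega]+2e\otimes e),\\
K=1+\pi\eps\,(C_0-2we-e^2).
\end{gather*}
In each case, suppose that the modified identity holds along a sequence $\eps\to0$. We compare it with \eqref{RE}.

(1) Here $C_0$ is a scalar, so $K=K(u)$. The two identities together imply that $(S^{12})^{-1}S^{21}$ commutes with $K^{02}S_\tau^{12}K^{01}$. So their terms of order $\eps$ commute. The part of that commutator of total weight $2$ is a nonzero multiple of
\[
w\,[e\otimes f-f\otimes e,\ e\otimes1+1\otimes e]=w\,(h\otimes e-e\otimes h)\ne0,
\]
a contradiction.

(2) Restrict to ${\rm Sym}^3\IC^2\otimes\IC^2$. Since $C_\kk$ is a scalar on $\IC^2$, both versions of $K^{02}$ are scalars and cancel. The two identities then imply that $K^{-1}K(u)$, acting on the first factor, commutes with $S_\tau S$. By \eqref{defK} and the expansions above,
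\[
K^{-1}K(u)=1-\ii\pi\eps^2\log2\,[C_0,e^2]+o(\eps^2),\qquad
S_\tau S=1+2\pi\eps\,(f-e)\otimes e+o(\eps).
\]
So $Z=[C_0,e^2]=-\frac14[h^2,e^2]$ commutes with $f-e$ and, by weights, with $f$. In the finite dimensional ${\rm sl}_2$-module $\End({\rm Sym}^3\IC^2)$, a vector of weight $4$ killed by $f$ is zero. But $Z\ne0$, because $e^2$ maps the vector of weight $-3$ to a nonzero vector of weight $1$.
\end{proof}

\end{document}
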